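\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\operatorname{\mathsf{P}}}
\newcommand{\E}{\operatorname{\mathsf{E}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\XX}{\mathbf{X}}\newcommand{\YY}{\mathbf{Y}}\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\xx}{\mathbf{x}}\newcommand{\yy}{\mathbf{y}}
\newcommand{\uu}{\mathbf{u}}\newcommand{\vv}{\mathbf{v}}
\newcommand{\ba}{\mathbf{a}}\newcommand{\bb}{\mathbf{b}}\newcommand{\0}{\mathbf{0}}
\newcommand{\thb}{{\boldsymbol{\theta}}}
\newcommand{\la}{\lambda}\newcommand{\si}{\sigma}\newcommand{\vp}{\varepsilon}
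\renewcommand{\le}{\leqslant}\renewcommand{\ge}{\geqslant}

\begin{document}

\title{The distributions that preserve Schur${}^2$-concavity, with a matrix
extension and applications to testing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all random vectors $\XX$ in $\R^k$, $k\ge2$, such that
$\PP(\XX\in A+\thb)$ is Schur-concave in $(\theta_1^2,\dots,\theta_k^2)$ whenever
the indicator of $A$ has this property. They are exactly the $k$-dimensional
marginals of spherically symmetric random vectors in $\R^{k+8}$. The known
cases were the spherical normal vectors and their scale mixtures. We also
determine for which $\XX$ the Schur-concavity is strict. For normal noise, the
result is extended from the squared coordinates of a vector to the squared
singular values of a matrix. Consequences for the exact power of tests on
multivariate means are derived.
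\end{abstract}

\noindent\emph{AMS subject classifications:} primary 60E15, 62H15; secondary
62E10, 60B20.

\noindent\emph{Keywords:} probability inequalities, majorization, spherical
symmetry, multiply monotone functions, noncentral Wishart distribution, power
of tests.

\tableofcontents

\section{Introduction}\label{intro}

Suppose that a parameter $\thb\in\R^k$ is estimated by $\thb+\XX$, where the
distribution of the error $\XX$ does not depend on $\thb$, and that the
hypothesis $\thb=\0$ is rejected when the $\ell_p$-norm of the estimate exceeds
a number $c$. The power of this $p$-test is $\PP(\|\XX+\thb\|_p>c)$. For
$p\ne2$ it depends on the direction of $\thb$, and one would like to know which
directions are the easiest and the hardest to detect.

For a standard normal $\XX$ the answer was given by Pinelis \cite{pin}. Following
him, call a function Schur${}^2$-concave if it is Schur-concave in the squares
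of the coordinates of its argument. He proved that $\E f(\XX+\thb)$ is
Schur${}^2$-concave in $\thb$ whenever $f$ is Schur${}^2$-concave, and strictly
so unless $f$ is equivalent to a spherically symmetric function. Thus, for
$p>2$, the coordinate directions are the easiest and the diagonal ones the
hardest. The case when $f$ is the indicator of a cube is the earlier theorem of
Hall, Kanter and Perlman \cite{HKP}. Both papers note that the inequalities pass
to scale mixtures of normal distributions, and both contain counterexamples; in
\cite{pin} the conclusion is shown to fail for the uniform distribution in a
ball. As far as we know, the range between these two observations has not been
described.

Our main result, Theorem~\ref{th:main}, describes it completely. With no prior
assumption on $\XX$, Schur${}^2$-concavity is preserved if and only if $\XX$ is a
marginal of a spherically symmetric random vector in $\R^{k+8}$. In terms of a
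density $g(\|\xx\|^2)$, normal mixtures correspond to sign conditions on all the
derivatives of $g$, whereas the exact condition is just $g^{(4)}\ge0$. Among
spherically symmetric distributions, this condition is already necessary for the
inequality for cubes. The theorem also identifies the distributions for which
the strict form of Pinelis's theorem holds.

One consequence concerns linear regression with an orthonormal design. The
above comparison of directions is valid, in finite samples and for all
spherically symmetric errors, if and only if there are at least eight residual
degrees of freedom (Corollary~\ref{cor:lin}).

Our second result, Theorem~\ref{th:matrix}, keeps the noise normal and replaces
the squared coordinates by the squared singular values of a matrix. It implies
that the eigenvalues of a noncentral Wishart matrix increase stochastically, in
the sense of majorization, with the noncentrality eigenvalues. The class of
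Theorem~\ref{th:main} is too large for this extension
(Proposition~\ref{prop:counter}).

The matrix result may be compared with that of Eaton and Perlman \cite{EP}, by
which an invariant MANOVA test with a convex acceptance region has a power that
is Schur-convex in the square roots of the noncentrality eigenvalues. They allow
an unknown covariance matrix. We take it to be known, need no convexity, and
order the eigenvalues themselves. A discrete counterpart of our complex case is
the coupling theorem of O'Donnell and Wright \cite[Theorem~1.11]{OW} for
Schur--Weyl distributions, whose proof is combinatorial. Other comparisons for
singular values of shifted Gaussian matrices were recently obtained in
\cite{HSW}.

Several ideas in the proofs are borrowed. The reduction to two coordinates and
the summation over the symmetries of the square come from \cite{pin}. The
convexity argument that replaces the power series used there goes back to
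Eaton's work \cite{eaton70} on sums of random signs. The integral representation
of $g$ is Williamson's \cite{will}; see \cite{eaton81} for marginals of
spherically symmetric distributions. In the matrix case we differentiate a
diffusion equation, as in Herbst and Pitt \cite{HP}, and use a minimum principle
for differential-difference operators on polynomials, as in R\"osler
\cite{rosler}.

Section~\ref{results} contains the statements: the characterization in
Subsection~\ref{general}, the matrix results in Subsection~\ref{matrices}, and
the applications in Subsection~\ref{tests}. All proofs are in
Section~\ref{proofs}.

\section{Results}\label{results}

\subsection{General results on the preservation of
Schur${}^2$-concavity}\label{general}

Throughout, $k\ge2$, the norm $\|\cdot\|$ is Euclidean, and sets and functions
are Borel. For $\ba\in\R^k$, let $\Sigma_j(\ba)$ be the sum of the $j$ largest
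coordinates of $\ba$, and let $\ba^2:=(a_1^2,\dots,a_k^2)$. The majorization
$\ba\succeq\bb$ means that $\Sigma_j(\ba)\ge\Sigma_j(\bb)$ for all $j$, with
equality for $j=k$. We write $\ba\succ\bb$ if, in addition, $\bb$ is not a
permutation of $\ba$.

\begin{definition}[\cite{pin}]\label{def}
A function $f\colon\R^k\to[0,\infty]$ is \emph{Schur${}^2$-concave} if
$\ba^2\succeq\bb^2$ implies $f(\ba)\le f(\bb)$. It is \emph{strictly} so if,
moreover, $\ba^2\succ\bb^2$ implies $f(\ba)<f(\bb)$ or $f(\ba)=f(\bb)=\infty$.
A set is \emph{Schur${}^2$-convex} if its indicator is Schur${}^2$-concave.
\end{definition}

The same terms will be used for real-valued functions and for functions on a
sphere. Reversing the inequality gives Schur${}^2$-convex functions. Two
functions or sets are \emph{equivalent} if they agree up to a Lebesgue null set.
For a random vector $\XX$, put
\[
f_\XX(\xx):=\E f(\XX+\xx).
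\]

\begin{theorem}\label{th:main}
Let $\XX$ be any random vector in $\R^k$. Fix any bounded Schur${}^2$-convex set
$A$ that is not equivalent to a spherically symmetric set, for instance
$A=[-1,1]^k$.
\begin{enumerate}[(I)]
\item The following conditions are equivalent.
\begin{enumerate}[(a)]
\item $f_\XX$ is Schur${}^2$-concave for every Schur${}^2$-concave
$f\colon\R^k\to[0,\infty]$.
\item $\PP(\XX\in B+\xx)$ is Schur${}^2$-concave in $\xx$ whenever $B$ is a
Euclidean ball centered at $\0$ or $B=tA$ with $0<t<1$.
\item On $\R^k\setminus\{\0\}$, the distribution of $\XX$ has a density
$g(\|\xx\|^2)$, where $g\in C^2(0,\infty)$ and $g''$ is convex.
\item $\XX$ is distributed as $(Y_1,\dots,Y_k)$ for some spherically symmetric
random vector $\YY$ in $\R^{k+8}$.
\end{enumerate}
\item If these conditions hold, then the following are equivalent as well.
\begin{enumerate}[(a$'$)]
\item $f_\XX$ is strictly Schur${}^2$-concave for every Schur${}^2$-concave $f$
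that is not equivalent to a spherically symmetric function.
\item $g''$ is strictly convex on $(0,\infty)$.
\item The support of the distribution of $\|\YY\|$ is $[0,\infty)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:ex}
The main theorem of \cite{pin} is the case $g(s)=Ce^{-s/(2\si^2)}$. (Under (c),
our proof applies without change to Lebesgue measurable $f$, as considered
there.) A density proportional to $(1-\|\xx\|^2)_+^{\,q}$ satisfies (c) if and
only if $q\ge3$; the counterexample in \cite{pin} has $q=0$. So there are
bounded random vectors satisfying (a). Also, if $\YY$ has a density proportional
to $e^{-\|\yy\|^4}$, then $\XX$ satisfies both (a) and (a$'$), although its
tails are too light for a normal mixture.
\end{remark}

For a standard normal $\ZZ$, the strict inequality can be made quantitative. Let
\begin{equation}\label{eq:H}
H(\xx):=3x_1^2x_2^2-\tfrac12(x_1^4+x_2^4),
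\end{equation}
which is a harmonic polynomial.

\begin{proposition}\label{prop:quant}
Let $f$ be bounded and Schur${}^2$-concave, let $\ba^2\succ\bb^2$, and put
$r:=\|\ba\|$. Then
\[
\E f(\ZZ)H(\ZZ)\ \le\
24\,e^{r^2/2}\,\frac{f_\ZZ(\bb)-f_\ZZ(\ba)}{\sum_i(a_i^4-b_i^4)}
\ \le\ \E f(\ZZ)H(\ZZ)\cosh(r\|\ZZ\|).
\]
The left-hand side is positive unless $f$ is equivalent to a spherically
symmetric function.
\end{proposition}

The two bounds have the same limit as $r\downarrow0$, so the constant $24$ is
optimal in both.

\subsection{Schur${}^2$-concavity for matrices}\label{matrices}

Let $2\le k\le m$, and let $V$ be the space of real or of complex $k\times m$
matrices. Put $\beta:=1$ in the real case and $\beta:=2$ in the complex case. We
regard $V$, with the Frobenius norm, as a Euclidean space of dimension
$N:=\beta km$, and $\ZZ$ now denotes a standard normal vector in $V$. For
$\yy\in V$, let $\la(\yy)\in[0,\infty)^k$ be the decreasingly ordered vector of
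the eigenvalues of $\yy\yy^*$. Definition~\ref{def} extends to $V$ on replacing
$\ba^2$ and $\bb^2$ by $\la(\ba)$ and $\la(\bb)$.

\begin{theorem}\label{th:matrix}
If $f\colon V\to[0,\infty]$ is Schur${}^2$-concave, then so is $f_\ZZ$.
Moreover, $f_\ZZ$ is strictly Schur${}^2$-concave unless $f$ is equivalent to a
function of $\|\yy\|$.
\end{theorem}

One might expect that $\ZZ$ can be replaced here by any marginal of a
spherically symmetric vector in $\R^{N+8}$. This is false.

\begin{proposition}\label{prop:counter}
Let $V=\R^{3\times3}$, and let $\XX$ have a density proportional to
$(1-\|\yy\|^2)_+^3$ on $V$. Then there is a Schur${}^2$-convex set $A\subset V$
such that $\PP(\XX\in A+\xx)$ is not Schur${}^2$-concave in $\xx$.
\end{proposition}

We do not know the exact class of admissible distributions in the matrix case.

\subsection{Application to tests for multivariate means}\label{tests}

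Consider the linear model $\yy=\mathsf D\thb+\boldsymbol\vp$, where $\mathsf D$
is an $n\times k$ matrix with $\mathsf D^\top\mathsf D=I_k$ and the error
$\boldsymbol\vp$ is spherically symmetric in $\R^n$. The $p$-test based on the
least squares estimator $\mathsf D^\top\yy$ has the power
\[
\pi_{p,c}(\thb):=\PP(\|\thb+\mathsf D^\top\boldsymbol\vp\|_p>c).
\]

\begin{corollary}\label{cor:lin}
Fix $p\in(2,\infty]$. The power $\pi_{p,c}$ is Schur${}^2$-convex for all $c>0$
and all spherically symmetric $\boldsymbol\vp$ if and only if $n-k\ge8$. The
same is true for $p\in[1,2)$, with ``concave'' in place of ``convex''.
\end{corollary}

Next, suppose that one observes a matrix $\Theta+\ZZ\in V$. This is the
canonical form of MANOVA with a known covariance matrix, and $\la(\Theta)$ is
the vector of noncentrality eigenvalues. Theorem~\ref{th:matrix}, applied to the
indicator of $\{\la_1\le c\}$, immediately gives the following.

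\begin{corollary}
For every $c>0$, the power $\PP(\la_1(\Theta+\ZZ)>c)$ of the largest root test
is a strictly Schur-convex function of $\la(\Theta)$. In particular, for a given
$\|\Theta\|$, it is largest exactly when $\Theta$ has rank at most one, and
smallest exactly when all $k$ singular values of $\Theta$ are equal.
\end{corollary}

\section{Proofs}\label{proofs}

In proving that $f_\XX$ is Schur${}^2$-concave, or strictly so, we may assume
that $f$ is bounded. Indeed, $\min(f,j)$ and $(f-j)_+$ are Schur${}^2$-concave
along with $f$, so the first assertion extends by monotone convergence. If $f$
is not equivalent to a spherically symmetric function, then neither is
$\min(f,j)$ for some natural $j$, and the second assertion extends because
$f=\min(f,j)+(f-j)_+$.

Let $S$ be the unit sphere in $\R^k$, $\omega$ its area, and $\si$ the uniform
distribution on $S$. The proof of Theorem~\ref{th:main} rests on the following
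lemma.

\begin{lemma}\label{lem:sphere}
Let $f\colon S\to\R$ be bounded and Schur${}^2$-concave, and let
$K\in C^2[-1,1]$ have a convex second derivative. Then
\[
\Phi(\uu):=\int_SK(\uu\cdot\vv)f(\vv)\,\si(\mathrm d\vv)
\]
is Schur${}^2$-concave on $S$. It is strictly so if $K''$ is strictly convex and
$f$ is not $\si$-a.e.\ constant.
\end{lemma}

\begin{proof}
Both $f$ and $\Phi$ are invariant under permutations and sign changes of the
coordinates. If $\ba\succ\bb$, then a permutation of $\bb$ is obtained from
$\ba$ by finitely many steps, each of which moves two coordinates closer
together and keeps their sum \cite[Section~2.B]{MO}. So it is enough to compare
the values of $\Phi$ at the points
\[
\uu_\pm:=\big(r\cos(\tau\pm\delta),\,r\sin(\tau\pm\delta),\,\uu'\big),\qquad
r>0,\quad 0\le\tau-\delta<\tau+\delta\le\tfrac\pi4.
\]
Write $\vv=(\rho\cos\theta,\rho\sin\theta,\vv')$. Under $\si$, the angle
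$\theta$ is uniform and independent of $\vv'$, and $\rho>0$ almost surely. Fix
$\vv'$, and put $c:=r\rho$, $h(\theta):=f(\vv)$, and
$L(z):=K(z+\uu'\cdot\vv')$ for $|z|\le c$. Since
$8\cos^2\theta\sin^2\theta=1-\cos4\theta$, the function $h$ is a nonincreasing
function of $\cos4\theta$.

Let $\phi(s):=L(\sqrt s)+L(-\sqrt s)$ for $0\le s\le c^2$. Then
\[
\phi'(s)=\frac12\int_0^1\big[L''(z\sqrt s)+L''(-z\sqrt s)\big]\dd z,
\]
which is nondecreasing in $s$ because $L''$ is convex. Hence $\phi$ is convex,
and
\[
w(\theta):=\sum_{j=0}^3L\big(c\cos(\theta+\tfrac{j\pi}2)\big)
=\phi(c^2\cos^2\theta)+\phi(c^2\sin^2\theta)
\]
is a nondecreasing function of $\cos4\theta$. It is a strictly increasing one if
$K''$ is strictly convex.

As $h$ and $w$ are even and $\frac\pi2$-periodic, the conditional contribution
of $\vv'$ to $\Phi(\uu_+)-\Phi(\uu_-)$ is
\begin{multline}\label{eq:fold}
\frac1{2\pi}\int_{-\pi/4}^{\pi/4}h(\tau+\eta)\,
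[w(\eta-\delta)-w(\eta+\delta)]\dd\eta\\
=\frac1{2\pi}\int_0^{\pi/4}[h(\tau+\eta)-h(\tau-\eta)]\,
[w(\eta-\delta)-w(\eta+\delta)]\dd\eta.
\end{multline}
For $x,y\in(0,\frac\pi4)$ one has
$\cos4(x-y)-\cos4(x+y)=2\sin4x\sin4y>0$. So both brackets in the last integral
are nonnegative, and $\Phi(\uu_+)\ge\Phi(\uu_-)$.

Suppose now that $K''$ is strictly convex and $\Phi(\uu_+)=\Phi(\uu_-)$. The
second bracket is then positive. Hence, for almost every $\vv'$, we have
$h(\tau+\eta)=h(\tau-\eta)$ for almost all $\eta\in(0,\frac\pi4)$, so that
\[
0=\int_{-\pi/4}^{\pi/4}h(\tau+\eta)\sin4\eta\dd\eta
=-\sin4\tau\int_{-\pi/4}^{\pi/4}[h(\theta)-h(\tfrac\pi8)]\cos4\theta\dd\theta.
\]
The last integrand is nonpositive, and so $h$ is a.e.\ constant. Thus $f$, as an
element of $L^1(\si)$, is invariant under the rotations of the first coordinate
plane and, by symmetry, of every coordinate plane. These rotations generate
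$SO(k)$. Therefore $f$ is a.e.\ constant.
\end{proof}

With $H$ as in \eqref{eq:H}, put $\kappa(f):=\int_SfH\dd\si$. For $f$ as in the
lemma and $\uu\in S$, expanding and using the symmetries of $f$ gives
\begin{equation}\label{eq:four}
\int_S(\uu\cdot\vv)^4f(\vv)\,\si(\mathrm d\vv)
=3\int_Sv_1^2v_2^2f(\vv)\,\si(\mathrm d\vv)-\kappa(f)\sum_iu_i^4.
\end{equation}
So the lemma with $K(z)=z^4$ shows that
\begin{equation}\label{eq:kappa}
\kappa(f)\ge0,\quad\text{and }\kappa(f)>0\text{ unless $f$ is $\si$-a.e.\ constant.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:main}]\

(I) The implication (a)$\Rightarrow$(b) is clear.

(c)$\Rightarrow$(a). For bounded $f$, $r>0$ and $\uu\in S$,
\begin{equation}\label{eq:polar}
f_\XX(r\uu)=\PP(\XX=\0)f(r\uu)+\omega\int_0^\infty\!\rho^{k-1}
\int_SK_\rho(\uu\cdot\vv)f(\rho\vv)\,\si(\mathrm d\vv)\dd\rho,
\end{equation}
where $K_\rho(z):=g(r^2+\rho^2-2r\rho z)$. For every $\rho\ne r$, the function
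$K_\rho$ satisfies the assumptions of Lemma~\ref{lem:sphere}. This proves (a).

(b)$\Rightarrow$(c). We first show that $\XX$ is spherically symmetric. Take
$\uu\in S$ and a real $s$ with $\PP(\XX\cdot\uu=s)=0$. Then
\[
\PP(\|\XX-R\uu\|\le R-s)\longrightarrow\PP(\XX\cdot\uu>s)
\quad\text{as }R\to\infty.
\]
Since $(1,0,\dots,0)\succeq\uu^2$, condition (b) for balls yields
$\PP(X_1>s)\le\PP(\XX\cdot\uu>s)$ for all but countably many $s$. Changing the
signs of both unit vectors and of $s$ gives
$\PP(X_1<s)\le\PP(\XX\cdot\uu<s)$. Hence $\XX\cdot\uu$ is distributed as $X_1$
for every $\uu\in S$, and the characteristic function of $\XX$ is spherically
symmetric.

Next, take any nonnegative $\chi\in C_c^\infty(0,\infty)$ and put
$\psi(\xx):=\chi(\|\xx\|^2)H(\xx)$. By (b) and \eqref{eq:kappa}, applied on each
sphere, we have for $0<t<1$
\begin{equation}\label{eq:test}
0\le t^{-k}\int\PP(\XX\in tA+\xx)\,\psi(\xx)\dd\xx
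=\E\int_A\psi(\XX-t\yy)\dd\yy.
\end{equation}
By Taylor's formula, the symmetries of $A$, and \eqref{eq:four}, the inner
integral equals
\[
\Big(c_0\psi+c_1t^2\Delta\psi+c_2t^4\Delta^2\psi
-\frac{\kappa_A t^4}{24}\sum_i\partial_i^4\psi\Big)(\XX)+O(t^5),
\]
where $c_0,c_1,c_2$ are constants, $\kappa_A:=\int_AH(\yy)\dd\yy$, and the
remainder is uniform in $\XX$. By \eqref{eq:kappa} and the assumption on $A$,
$\kappa_A>0$. Each $\Delta^j\psi$ is the product of $H$ and a spherically
symmetric function, because $H$ is homogeneous and harmonic. Hence
$\E\Delta^j\psi(\XX)=0$. Letting $t\downarrow0$ in \eqref{eq:test}, we get
\begin{equation}\label{eq:Psi}
\E\Psi(\|\XX\|^2)\le0,
\end{equation}
where $\Psi(s)$ is the average of $\sum_i\partial_i^4\psi$ over the sphere of
radius $\sqrt s$.

To compute $\Psi$, note that for any smooth $q$ on $(0,\infty)$ and
$s=\|\xx\|^2$,
\[
\sum_i\partial_i^4\,[q(\|\xx\|^2)]
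=16q^{(4)}(s)\sum_ix_i^4+48s\,q'''(s)+12k\,q''(s).
\]
Multiply this by $\psi$, integrate by parts, and pass to polar coordinates:
\[
\int_0^\infty q(s)\Psi(s)s^{k/2-1}\dd s
=-C\int_0^\infty q^{(4)}(s)\chi(s)s^{k/2+3}\dd s.
\]
Here $C:=16\,\kappa(-\sum_iv_i^4)$ is positive by \eqref{eq:kappa}. Therefore
$\Psi(s)=-Cs^{1-k/2}\zeta^{(4)}(s)$, where $\zeta(s):=s^{k/2+3}\chi(s)$.

Let $\gamma(\mathrm ds):=s^{1-k/2}\PP(\|\XX\|^2\in\mathrm ds)$, a locally finite
measure on $(0,\infty)$. Inequality \eqref{eq:Psi} says that
$\int\zeta^{(4)}\dd\gamma\ge0$ for all nonnegative
$\zeta\in C_c^\infty(0,\infty)$. A generalized function with a nonnegative
second derivative is a convex function. Thus $\gamma''$ is a convex function,
and $\gamma$ has a $C^2$ density with a convex second derivative. By the
spherical symmetry of $\XX$, a positive multiple of this density is the function
$g$ required in (c).

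(c)$\Leftrightarrow$(d). For the uniform distribution on the sphere of radius
$\sqrt t$ in $\R^{k+8}$, the first $k$ coordinates have the density
$\frac16b_kt^{-k/2-3}(t-\|\xx\|^2)_+^3$, where
$b_k:=\pi^{-k/2}\Gamma(\frac k2+4)$. So (d) implies (c), with
\begin{equation}\label{eq:will}
g(s)=\frac16\int_{(0,\infty)}(t-s)_+^3\,\nu(\mathrm dt),\qquad
\nu(\mathrm dt)=b_kt^{-k/2-3}\,\PP(\|\YY\|^2\in\mathrm dt).
\end{equation}
Conversely, assume (c). The right derivative $g'''$ of $g''$ is nondecreasing.
Hence $g''$, $g'$ and $g$ are eventually monotone, and all four functions have
limits at $\infty$, finite or not. Since $g$ is integrable on $(1,\infty)$,
these limits are all $0$. Repeated integration gives the first formula in
\eqref{eq:will}, with $\nu:=\mathrm dg'''$. Use the second formula to define the
distribution of $\|\YY\|^2$ on $(0,\infty)$. By Tonelli's theorem, its total
mass is $\PP(\XX\ne\0)$. Placing the remaining mass at $0$, we obtain (d).

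(II) By \eqref{eq:will}, $g''(s)=\int(t-s)_+\,\nu(\mathrm dt)$, so that (b$'$)
and (c$'$) are equivalent. If $f$ is not equivalent to a spherically symmetric
function, then $f(\rho\,\cdot)$ is not $\si$-a.e.\ constant for all $\rho$ in a
set of positive measure. So (b$'$) implies (a$'$), by \eqref{eq:polar} and the
strict part of Lemma~\ref{lem:sphere}.

If (b$'$) fails, then $g$ is a polynomial of degree at most $3$ on an interval
$[(\rho_0-2\eta)^2,(\rho_0+2\eta)^2]$ with $0<2\eta<\rho_0$. Let
$f(\yy):=1-\sum_iy_i^4/\|\yy\|^4$ if $|\|\yy\|-\rho_0|<\eta$, and $f(\yy):=0$
otherwise. This function is Schur${}^2$-concave and not equivalent to a
spherically symmetric one. For $0<r<\eta$, the first term in \eqref{eq:polar}
vanishes, and Lemma~\ref{lem:sphere} applies to both $K_\rho$ and $-K_\rho$ for
every $\rho$ that contributes to the integral. Hence $f_\XX(r\uu)$ does not
depend on $\uu\in S$, and (a$'$) fails.
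\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:quant}]
Since $f$ is even, $f_\ZZ(\xx)=e^{-r^2/2}\E f(\ZZ)\cosh(\xx\cdot\ZZ)$ when
$\|\xx\|=r$. Condition on $\|\ZZ\|=\rho$ and put $c:=r\rho$. The functions
\[
\cosh cz-\frac{c^4z^4}{24}\qquad\text{and}\qquad
\frac{c^4z^4}{24}\cosh c-\cosh cz
\]
have nonnegative fourth derivatives on $[-1,1]$. Apply Lemma~\ref{lem:sphere} to
each of them, use \eqref{eq:four}, and integrate over $\rho$. This gives the two
bounds. The last assertion follows from \eqref{eq:kappa}.
\end{proof}

To prove Theorem~\ref{th:matrix}, we pass to the variables
$\la=(\la_1,\dots,\la_k)$, and $\partial_i$ now stands for
$\partial/\partial\la_i$. Let $\alpha:=\beta(m-k+1)/2$. The image of the Lebesgue
measure on $V$ under $\yy\mapsto\la(\yy)$ has a density proportional to
$W:=\prod_i\la_i^{\alpha-1}\prod_{i<j}|\la_i-\la_j|^\beta$; see \cite{james}.
Where the eigenvalues are distinct,
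\begin{equation}\label{eq:grad}
\nabla\la_i\cdot\nabla\la_j=4\la_i\delta_{ij}.
\end{equation}
Hence the Laplacian of $V$ acts on functions of $\la$ as
$4W^{-1}\sum_i\partial_iW\la_i\partial_i=4\Lambda$, where
\[
\Lambda:=\sum_i(\la_i\partial_i^2+\alpha\partial_i)
+\beta\sum_{i<j}\frac{\la_i\partial_i-\la_j\partial_j}{\la_i-\la_j}.
\]
For a symmetric polynomial $P$, let
$DP:=(\partial_1P-\partial_2P)/(\la_1-\la_2)$. By the Schur--Ostrowski criterion
\cite[Theorem~3.A.4]{MO}, $P$ is Schur-concave on $[0,\infty)^k$ if and only if
$DP\le0$ there.

Let $s_{ij}$ interchange $\la_i$ and $\la_j$. For any polynomial $u$ and $i<j$,
put
\begin{align}
E_{ij}u&:=\frac{\la_i\partial_iu-\la_j\partial_ju}{\la_i-\la_j}
+\la_j\,\frac{u\circ s_{ij}-u}{(\la_i-\la_j)^2}\label{eq:E1}\\
&\phantom{:}=\partial_iu+\la_j\int_0^1(1-t)\,[(\partial_i-\partial_j)^2u]
\big((1-t)\la+t\,s_{ij}\la\big)\dd t.\label{eq:E2}
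\end{align}
The second expression comes from Taylor's formula and shows that $E_{ij}u$ is a
polynomial. Finally, let
\[
M:=\sum_i(\la_i\partial_i^2+\alpha\partial_i)+\partial_1+\partial_2+2E_{12}
+\beta\sum_{i<j}E_{ij}.
\]

\begin{lemma}\label{lem:M}
\begin{enumerate}[(i)]
\item $D\Lambda P=MDP$ for every symmetric polynomial $P$.
\item If a polynomial $u$ is nonnegative on $[0,\infty)^k$ and vanishes at a
point of this set, then $Mu\ge0$ at that point.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $P_i:=\partial_iP$, $u_{ij}:=(P_i-P_j)/(\la_i-\la_j)$, $u:=u_{12}=DP$,
and $h:=\la_1-\la_2$. For $l\ge3$, put $A_l:=\la_1-\la_l$ and
$B_l:=\la_2-\la_l$. Direct differentiation gives
\[
\partial_i\Lambda P=\Lambda P_i+\partial_iP_i
-\beta\sum_{j\ne i}\frac{\la_ju_{ij}}{\la_i-\la_j}.
\]
We also have $P_1-P_2=hu$,
$\partial_1P_1-\partial_2P_2=h(\partial_1+\partial_2)u$, and
\[
\Lambda(hu)=h\Lambda u+2(\la_1\partial_1-\la_2\partial_2)u
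+\beta u\Big[\frac{\la_1+\la_2}h
+\sum_{l\ge3}\la_l\Big(\frac1{A_l}-\frac1{B_l}\Big)\Big].
\]
Since $u\circ s_{12}=u$, these formulas combine into
\begin{equation}\label{eq:DL}
D\Lambda P=\Lambda u+(\partial_1+\partial_2)u+2E_{12}u
+\frac\beta h\sum_{l\ge3}\la_l
\Big(\frac{u_{2l}-u}{B_l}-\frac{u_{1l}-u}{A_l}\Big).
\end{equation}
Now $h=A_l-B_l$ and $hu=A_lu_{1l}-B_lu_{2l}$. So
$A_l(u_{1l}-u)=B_l(u_{2l}-u)$; denote this common value by $A_lB_lz_l$. Then
\[
\frac1h\Big(\frac{u_{2l}-u}{B_l}-\frac{u_{1l}-u}{A_l}\Big)
=\frac{z_l}{A_l}+\frac{z_l}{B_l}
=\frac{u_{2l}-u}{A_l^2}+\frac{u_{1l}-u}{B_l^2}.
\]
Here $u_{2l}=u\circ s_{1l}$ and $u_{1l}=u\circ s_{2l}$, while $u\circ s_{ij}=u$
for $3\le i<j$. In view of \eqref{eq:E1}, the right-hand side of \eqref{eq:DL}
is $Mu$.

(ii) At the given point, $\partial_iu\ge0$, $\la_i\partial_iu=0$, and
$\la_i\partial_i^2u\ge0$ for all $i$. If $\la_i\ne\la_j$, then $E_{ij}u\ge0$ by
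\eqref{eq:E1}. If $\la_i=\la_j$, then by \eqref{eq:E2}
$E_{ij}u=\partial_iu+\frac12\la_j(\partial_i-\partial_j)^2u$. This is
nonnegative, because $(\partial_i-\partial_j)^2u\ge0$ when $\la_i=\la_j>0$.
\end{proof}

From now on $S$ is the unit sphere of $V$, $\Delta_S$ is its Laplace--Beltrami
operator, and $Q_t:=e^{t\Delta_S}$.

\begin{lemma}\label{lem:heat}
Let $f\colon S\to[0,\infty)$ be bounded and Schur${}^2$-concave, and let
$\ba,\bb\in S$ satisfy $\la(\ba)\succeq\la(\bb)$.
\begin{enumerate}[(i)]
\item $Q_tf(\ba)\le Q_tf(\bb)$ for all $t>0$.
\item If $\la(\ba)\succ\la(\bb)$ and $f$ is not a.e.\ constant, then this
inequality is strict for all large enough $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\ell:=\sum_i\la_i$, and let $T$ be the simplex
$\{\la\in[0,\infty)^k\colon\ell=1\}$. Write $f=\phi\circ\la$, with $\phi$
symmetric and Schur-concave on $T$.

Suppose first that $\phi$ is the restriction of a homogeneous symmetric
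polynomial $P$ of degree $d\ge2$. Such polynomials form a finite-dimensional
space, which the operator $\ell\Lambda$ maps into itself. Let
$P_t:=e^{t\ell\Lambda}P$. Since $P\circ\la$ is homogeneous of degree $2d$ on
$V$, we have on $S$
\[
\Delta_S(P\circ\la)=\big(4\ell\Lambda P-2d(2d+N-2)P\big)\circ\la.
\]
Hence $Q_tf$ is a positive multiple of $P_{4t}\circ\la$, and it is enough to
show that $u_t:=-DP_t\ge0$ on $T$.

This holds for $t=0$. By Lemma~\ref{lem:M}(i) and
$(\partial_1-\partial_2)\ell=0$, we have $\partial_tu_t=\ell Mu_t$. Take
$C>\max_TM\ell^{d-2}$ and $\vp>0$, and consider the homogeneous polynomials
$w_t:=u_t+\vp e^{Ct}\ell^{d-2}$. Then $w_0>0$ on $T$, and
$\partial_tw_t>Mw_t$ on $T$. Suppose that $w_t$ vanishes somewhere on $T$, and
take the first such $t$. At a zero, $\partial_tw_t\le0$, whereas $Mw_t\ge0$ by
Lemma~\ref{lem:M}(ii). This is a contradiction. Letting $\vp\downarrow0$, we
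get $u_t\ge0$.

A continuous $\phi$ is the uniform limit on $T$ of its Bernstein polynomials
$\E\phi(\mathbf n/d)$, where $\mathbf n$ is multinomial with parameters $d$ and
$\la$. These are restrictions of homogeneous symmetric polynomials. They are
Schur-concave by Rinott's theorem \cite{rinott}, which says that a multinomial
expectation of a Schur-concave function is Schur-concave in the cell
probabilities. So (i) holds for continuous $\phi$.

In general, integrating over level sets, we may assume that $\phi$ is the
indicator of a set $U\subseteq T$. For a nonempty compact $F\subseteq U$, the
functions
\[
\phi_n(\la):=\Big(1-n\min_{\xi\in F}\max_{j\le k}
\big(\Sigma_j(\la)-\Sigma_j(\xi)\big)\Big)_+
\]
are continuous and Schur-concave on $T$. They decrease to the indicator of the
set of points majorized by some point of $F$, and this set lies between $F$ and
$U$. Hence $Q_t(1_F\circ\la)(\ba)\le Q_tf(\bb)$. Inner regularity finishes the
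proof of (i).

(ii) The function $f$ is invariant under left and right multiplication by
orthogonal (in the complex case, unitary) matrices. So are its projections onto
the spaces of spherical harmonics. An invariant polynomial on $V$ is a symmetric
polynomial in $\la$, as one sees by restricting it to diagonal matrices.
Therefore the components of $f$ of degrees $1$, $2$ and $3$ vanish. The
component of degree $4$ is $cJ$, where $c\in\R$, $J:=\sum_i\la_i^2-c'$, and $c'$
makes the mean of $J$ on $S$ zero. With $\mu:=4(N+2)$ we have
$\Delta_SJ=-\mu J$. Since $Q_1$ is bounded from $L^2(S)$ to $C(S)$,
\[
Q_tf(\bb)-Q_tf(\ba)=e^{-\mu t}\big[c\,(J(\bb)-J(\ba))+o(1)\big]
\quad\text{as }t\to\infty.
\]
As $J(\ba)>J(\bb)$, it remains to show that $c<0$.

The function $G:=Q_1f$ is smooth, nonconstant, and Schur${}^2$-concave by (i).
Regard it as a function of $\la\in T$ on the set of full measure where the
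eigenvalues are positive and distinct. By \eqref{eq:grad}, on this set
\[
\nabla_SG\cdot\nabla_SJ
=8\sum_{i<j}\la_i\la_j(\la_i-\la_j)(\partial_i-\partial_j)G.
\]
Every term is nonpositive. The terms cannot all vanish a.e., since $G$ is not
constant. Hence
$\mu e^{-\mu}c\int_SJ^2=\mu\int_SGJ=\int_S\nabla_SG\cdot\nabla_SJ<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:matrix}]
Let $f$ be bounded, and let $\la(\ba)\succeq\la(\bb)$, so that
$r:=\|\ba\|=\|\bb\|$. We may assume that $r>0$. We use the skew-product
representation \cite[Section~7.15]{IM}: a Brownian motion in $V$ started at
$\xx\ne\0$ has the form $R_s\,\Xi(\frac12\int_0^sR_v^{-2}\dd v)$, where $R$ is a
Bessel process started at $\|\xx\|$, and $\Xi$ is an independent diffusion on
$S$ with generator $\Delta_S$, started at $\xx/\|\xx\|$. Put
$f_\rho:=f(\rho\,\cdot)$ and $\tau:=\frac12\int_0^1R_v^{-2}\dd v$. Then
\[
f_\ZZ(\bb)-f_\ZZ(\ba)=\E\Gamma(\tau,R_1),\qquad
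\Gamma(t,\rho):=Q_tf_\rho(\bb/r)-Q_tf_\rho(\ba/r).
\]
By Lemma~\ref{lem:heat}(i), $\Gamma\ge0$, which proves the first assertion.

Now let $\la(\ba)\succ\la(\bb)$, and suppose that $f$ is not equivalent to a
function of the norm. By Lemma~\ref{lem:heat}(ii), there are a number $t_0$ and
a set $F\subseteq(0,\infty)$ of positive measure such that $\Gamma>0$ on
$[t_0,\infty)\times F$. With positive probability, the Brownian path spends the
time interval $[\frac14,\frac12]$ in a ball about $\0$ so small that
$\tau\ge t_0$. Given the path up to time $\frac12$, the event $R_1\in F$ has
positive probability. Hence $\E\Gamma(\tau,R_1)>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
For $\eta>0$, consider the Schur${}^2$-convex set
\[
A_\eta:=\Big\{\yy\in V\colon\big|\|\yy\|^2-\tfrac12\big|<\eta,\ \
\sum_i\big(\la_i(\yy)-\tfrac13\|\yy\|^2\big)^2<\eta\Big\}.
\]
As $\eta\downarrow0$, the uniform distribution on $A_\eta$ converges weakly to
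that of $O/\sqrt6$, where $O$ is a Haar distributed orthogonal $3\times3$
matrix. For $\|\xx\|^2=\frac12$, the ratio of $\PP(\XX\in A_\eta+\xx)$ to the
volume of $A_\eta$ therefore tends to a positive multiple of
$\E|\xx\cdot O|^3$, where $\xx\cdot O:=\operatorname{tr}\xx^\top O$. By
homogeneity, it is enough to show that $\E|\xx\cdot O|^3$ is not
Schur${}^2$-concave on $V$.

Let $\xx_t:=\operatorname{diag}(\vp\cos t,\vp\sin t,1)$. The entry $O_{33}$ is
uniform on $[-1,1]$. Given $O_{33}=s$, the upper left $2\times2$ block of $O$ is
distributed as $U\operatorname{diag}(1,|s|)U'$, with $U$ and $U'$ independent
Haar distributed orthogonal matrices. Thus, conditionally,
$\xx_t\cdot O=s+\vp W_t(s)$, where $W_t(s)$ is symmetric, bounded by $\sqrt2$,
and has variance $(1+s^2)/4$. Use the identity
\[
\tfrac12\big(|s+w|^3+|s-w|^3\big)=|s|^3+3|s|w^2+(|w|-|s|)_+^3.
\]
It gives, for some $C(\vp)$ not depending on $t$,
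\[
\E|\xx_t\cdot O|^3-C(\vp)=\int_0^1\E(\vp|W_t(s)|-s)_+^3\dd s
=\frac{\vp^4}4\,\E W_t(0)^4+o(\vp^4)
\]
as $\vp\downarrow0$. Here $W_t(0)$ is distributed as
$\cos t\cos\xi\cos\xi'+\sin t\sin\xi\sin\xi'$, with $\xi,\xi'$ independent
uniform angles. So $\E W_0(0)^4=\frac9{64}$ and
$\E W_{\pi/4}(0)^4=\frac6{64}$. Hence
$\E|\xx_0\cdot O|^3>\E|\xx_{\pi/4}\cdot O|^3$ for small $\vp$, although
$\la(\xx_0)\succ\la(\xx_{\pi/4})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lin}]
The vector $\XX:=\mathsf D^\top\boldsymbol\vp$ is spherically symmetric and is
distributed as the first $k$ coordinates of $\boldsymbol\vp$. The function
$\|\cdot\|_p$ is Schur${}^2$-convex for $p>2$ and Schur${}^2$-concave for $p<2$.
If $n\ge k+8$, then $\XX$ satisfies condition (d) of Theorem~\ref{th:main}, and
the claim follows from (a).

If $n<k+8$, let $\boldsymbol\vp$ be uniform on the unit sphere. Then $\XX$ is
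singular if $n=k$, and otherwise it has a density proportional to
$(1-\|\xx\|^2)_+^{(n-k-2)/2}$. In either case (c) fails, and hence so does (b).
Condition (b) does hold for Euclidean balls, by spherical symmetry. So it fails
for some $tA$. Here we may take $A:=\{\|\xx\|_p\le1\}$ if $p>2$, and
$A:=\{\|\xx\|\le1<\|\xx\|_p\}$ if $p<2$. In the first case
$\PP(\XX\in tA+\thb)=1-\pi_{p,t}(\thb)$. In the second case
$\PP(\XX\in tA+\thb)-\pi_{p,t}(\thb)$ is a function of $\|\thb\|$. Thus
$\pi_{p,t}$ does not have the stated property.
\end{proof}

\begin{thebibliography}{99}

\bibitem{eaton70} M.~L. Eaton. A note on symmetric Bernoulli random variables.
\emph{Ann. Math. Statist.}, 41:1223--1226, 1970.

\bibitem{eaton81} M.~L. Eaton. On the projections of isotropic distributions.
\emph{Ann. Statist.}, 9:391--400, 1981.

\bibitem{EP} M.~L. Eaton and M.~D. Perlman. A monotonicity property of the power
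functions of some invariant tests for MANOVA. \emph{Ann. Statist.},
2:1022--1028, 1974.

\bibitem{HKP} R.~L. Hall, M.~Kanter, and M.~D. Perlman. Inequalities for the
probability content of a rotated square and related convolutions.
\emph{Ann. Probab.}, 8:802--813, 1980.

\bibitem{HP} I.~Herbst and L.~Pitt. Diffusion equation techniques in stochastic
monotonicity and positive correlations. \emph{Probab. Theory Related Fields},
87:275--312, 1991.

\bibitem{HSW} X.~Hu, Z.~Song, and X.~Wu. Least singular values of Gaussian
matrices with deterministic shifts. arXiv:2610.27008, 2026.

\bibitem{IM} K.~It\^o and H.~P. McKean. \emph{Diffusion processes and their
sample paths}. Springer, Berlin, 1965.

\bibitem{james} A.~T. James. Distributions of matrix variates and latent roots
derived from normal samples. \emph{Ann. Math. Statist.}, 35:475--501, 1964.

\bibitem{MO} A.~W. Marshall and I.~Olkin. \emph{Inequalities: theory of
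majorization and its applications}. Academic Press, New York, 1979.

\bibitem{OW} R.~O'Donnell and J.~Wright. Efficient quantum tomography.
arXiv:1508.01907, 2015.

\bibitem{pin} I.~Pinelis. Schur${}^2$-concavity properties of Gaussian measures,
with applications to hypotheses testing. \emph{J. Multivariate Anal.},
124:384--397, 2014; arXiv:1006.0502.

\bibitem{rinott} Y.~Rinott. Multivariate majorization and rearrangement
inequalities with some applications to probability and statistics.
\emph{Israel J. Math.}, 15:60--77, 1973.

\bibitem{rosler} M.~R\"osler. Positivity of Dunkl's intertwining operator.
\emph{Duke Math. J.}, 98:445--463, 1999.

\bibitem{will} R.~E. Williamson. Multiply monotone functions and their Laplace
transforms. \emph{Duke Math. J.}, 23:189--207, 1956.

\end{thebibliography}
\end{document}
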